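# A Second-Order Converse Bound for Every Discrete Multiple-Access Channel via Localization and Wringing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A converse is proved for every discrete memoryless multiple-access channel, with any number of users, at every average error probability $\epsilon<1/2$. The largest weighted sum rate at blocklength $n$ is at most $C-\sqrt{V/n}\,\mathsf Q^{-1}(\epsilon)+o(1/\sqrt n)$, where $C$ is the weighted-sum capacity and $V$ is a single-letter conditional information variance. No positivity, uniqueness or rank condition is imposed. Thus the positive term that wringing contributes to Kosut's converse can always be deleted, and the capacity region is never exceeded at order $1/\sqrt n$. Under a standard nondegeneracy condition, the sum-rate dispersion is further placed between two minimal multi-letter variances. The bounds meet for a family of channels on which the constant-composition bound is not tight. The main tool is a central limit theorem that applies to arbitrary independent codebooks once low-rate side information about each codeword is revealed.

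## I. Introduction

The capacity region of the discrete memoryless multiple-access channel (MAC) was found by Ahlswede and Liao [1]. Dueck [2] and Ahlswede [3] proved the strong converse. Their method discards the badly decoded message pairs, which makes the inputs dependent, and then restores approximate independence by *wringing*. Han and Yagi [4] extend it to $K$ users.

For one user, Strassen's expansion [5], [6] gives the best rate at blocklength $n$ as $C-\sqrt{V/n}\,\mathsf Q^{-1}(\epsilon)+o(1/\sqrt n)$. Achievability bounds of this form are known for the MAC [7], [8]. The first converse of the same order under average error is due to Kosut [9, Thm. 9]. For two users, its coefficient of $1/\sqrt n$, before convexification in the weights, is
$$
\min_{\lambda\in(\epsilon,1)}\left[2\sqrt{C'(0)\log\frac{\lambda}{\lambda-\epsilon}}-\sqrt{V^\lambda}\,\mathsf Q^{-1}(\lambda)\right].\tag{1}
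$$
Here $C'(0)$ is the rate at which capacity grows with the permitted dependence between the inputs. The first term can make (1) positive for $\epsilon<1/2$. So (1) leaves open whether independent encoders can exploit chance correlations between their codewords to exceed capacity.

Matching converses have recently been found for particular channels. Tan [10] treated the Gaussian MAC. Yavas and Tan [11] showed that the bound of [8] is tight for generalized adder channels and for a broad class of two-user channels. That class requires positive transition probabilities, a unique optimal input, and two conditions under which the output identifies the inputs. One of these forces $|\mathcal Z|\ge|\mathcal X_1|+|\mathcal X_2|-1$. They also showed that the bound of [8] can be beaten when these two conditions fail. Outside their classes, the best general converse known to us remains (1).

In this paper we prove that, for **every** finite MAC, every weight vector $w$ and every $\epsilon<1/2$,
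$$
R^\star_w(n,\epsilon)\le C_w-\sqrt{\frac{V_w}{n}}\,\mathsf Q^{-1}(\epsilon)+o\!\left(\frac1{\sqrt n}\right).\tag{2}
$$
Compared with (1), the wringing term is gone and $\lambda$ equals $\epsilon$. The variance is a minimum over optimal inputs, which is the form asked for in [9, Sec. VII]. For two users, the sum rate and a unique optimal input, (2) is the bound that Wei and Kosut [12] obtained under the more restrictive maximal error criterion.

We also show that the sum-rate dispersion is at least the smallest information variance of *asymptotically* optimal multi-letter inputs. Under a nondegeneracy condition, it is at most the smallest variance of *exactly* optimal ones. We do not prove that these two variances always agree, so the exact coefficient for a general channel remains open. Where the theorems of [11] apply, they give it exactly, and (2) may be weaker.

The difficulty is that the output of a general MAC may say little about the structure of the codebooks. We therefore assume nothing about that structure, and reveal side information of small rate about each codeword. Given this information, the interaction between the codewords turns out to be a centered Gaussian, which cannot help when $\epsilon<1/2$. The side information is far too large to charge to the rate, so we wring it instead of fixing it. This costs only $o(\sqrt n)$ nats, because the conditional inputs are all nearly optimal, and weak dependence among optimal inputs gives no first-order gain.

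Several ingredients are borrowed. Lemma 2 adapts the wringing lemma of [9]. Partitioning codebooks into sub-Gaussian cells, and separating noise from interaction, are ideas used in [11]. Decomposing a measure by low-rate side information follows Eldan [13], El Alaoui and Montanari [14], and Austin [15]. Lemma 6 is in the spirit of Sudakov's theorem on typical projections [16].

Sec. II gives the setup, and Sec. III develops the tools. Sec. IV proves a Gaussian bound for an arbitrary sequence of codes, from which Sec. V derives the main results. Sec. VI gives an example and Sec. VII concludes. Two proofs are deferred to appendices.

## II. Preliminaries

### A. Notation

Logarithms are natural, and $|x|^+=\max\{x,0\}$. The variable $N$ is an independent standard Gaussian, and $\mathsf Q(x)=\mathbb P(N\ge x)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The letter $c$ denotes constants that depend only on the channel and may change between occurrences. We use the Efron–Stein inequality: for independent $X_1,\dots,X_K$,
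$$
\operatorname{Var}f\le\sum_k\mathbb E\operatorname{Var}(f\mid X_{-k}).
$$

A word in $\mathcal X_k^n$ is identified with the concatenation of the indicator vectors of its letters. This is a vector in $\mathbb R^{n|\mathcal X_k|}$ of squared norm $n$. The mean of a random word then lists its $n$ marginal distributions.

### B. Multiple-Access Channel Problem Setup

A MAC is a channel $W$ from $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_K$ to $\mathcal Z$, with finite alphabets. It is used without memory, feedback or cost constraints. The messages are independent and uniform, and user $k$ has $M_k$ of them. Randomization does not reduce the optimal average error, so codes are deterministic. The event of correct decoding is $\mathcal S$.

Let $\mathcal C$ be the capacity region, and $\mathcal R(n,\epsilon)$ the set of rate tuples of length-$n$ codes with $\mathbb P(\mathcal S)\ge1-\epsilon$. Let $C_w$ and $R^\star_w(n,\epsilon)$ be the maxima of $\sum_kw_kR_k$ over these two sets. After scaling and relabeling, $1=w_1\ge\dots\ge w_K\ge w_{K+1}=0$. Put $\alpha_j=w_j-w_{j+1}$ and $M_{[j]}=M_1\cdots M_j$. Then $\sum_j\alpha_j=1$ and $\sum_kw_k\log M_k=\sum_j\alpha_j\log M_{[j]}$. Indices $j$ with $\alpha_j=0$ are ignored throughout. The standard description of $\mathcal C$ gives
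$$
C=C_w=\max_{P\text{ product}}J(P),\qquad J(P)=\sum_j\alpha_jI(X_{\le j};Z\mid X_{>j}).\tag{3}
$$
A product law attaining the maximum is called *optimal*.

A *reference* $r$ consists of one channel $r_j(z|x_{>j})$ for each $j$. Any law $P$ on $\mathcal X$ induces the reference $r^P_j=P_{Z|X_{>j}}$. For product $P$ we take $r_j^P(z|x_{>j})=\sum_{x_{\le j}}P(x_{\le j})W(z|x)$ for all $x_{>j}$. Define
$$
i_j^r(x,z)=\log\frac{W(z|x)}{r_j(z|x_{>j})},\qquad g^r(x)=\sum_j\alpha_jD\big(W_x\|r_j(\cdot|x_{>j})\big)\ge0 .
$$
For every $P$, product or not,
$$
\mathbb E_P[g^r]=J(P)+\mathsf D(P,r),\qquad \mathsf D(P,r)=\sum_j\alpha_jD(r_j^P\|r_j|P)\ge 0.\tag{4}
$$
Since $p\log^2p$ is bounded on $[0,1]$, we also have
$$
\mathbb E_P\big[i_j^{r^P}(X,Z)^2\big]\le c.\tag{5}
$$
Finally, let $V_j(P,r)=\mathbb E_P\operatorname{Var}(i^r_j(X,Z)\mid X)$, and define
$$
\sqrt{V_w}=\inf_{P\text{ optimal}}\ \sum_j\alpha_j\sqrt{V_j(P,r^P)}.\tag{6}
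$$

In a code, $X_k$ is the codeword of user $k$ and $X=(X_1,\dots,X_K)$. We write $X_{(t)}\in\mathcal X$ for the input tuple at time $t$. *Side information* is any random variable generated from $X$, independently of the messages and the channel noise given $X$. We need the following form of the meta-converse [6].

**Lemma 1.** *Fix $j$, $y>0$ and a channel $R(z^n|x_{>j})$. Then*
$$
\mathbb P\left(\mathcal S,\ \log\frac{W^n(Z^n|X)}{R(Z^n|X_{>j})}\le\log M_{[j]}-y\right)\le e^{-y}.
$$
*If $R$ depends on side information $F$, the probability is at most $(I(X;F)+\log2)/y$.*

*Proof.* On the event, $W^n\le e^{-y}M_{[j]}R$. If the output were drawn from $R$, decoding would succeed with probability at most $1/M_{[j]}$. This proves the first claim.

For the second, replace $F$ by an independent copy. The event then has probability at most $e^{-y}$, and the divergence between the two experiments is $I(X;F)$. Apply data processing to the indicator of the event. ∎

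## III. Wringing and Localization

### A. Wringing Among Nearly Optimal Inputs

**Definition 1.** Random variables $U_1,\dots,U_K$ are *$\beta$-wrung* if, for all functions $\varphi_k$ with values in $[0,1]$,
$$
\mathbb E\prod_k\varphi_k(U_k)\le p+\beta\sqrt p,\qquad\text{where } p=\prod_k\mathbb E\varphi_k(U_k).\tag{7}
$$

The property is inherited by functions of the individual variables. It also implies that, for $\varphi_k$ with values in $[-1,1]$,
$$
\Big|\mathbb E\prod_k\varphi_k-\prod_k\mathbb E\varphi_k\Big|\le4^K\beta\,\min_k\big(\mathbb E|\varphi_k|\big)^{1/2}.\tag{8}
$$
To see this, first take nonnegative functions and fix $\varphi_1$. Replace each other $\varphi_k$ by itself or by $1-\varphi_k$. The $2^{K-1}$ resulting differences sum to zero, and each is at most $\beta(\mathbb E\varphi_1)^{1/2}$. This bounds each one from below as well. Splitting into positive and negative parts gives (8).

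**Lemma 2.** *Let $U=(U_1,\dots,U_K)$ have independent, finite-valued components. Let $P_U(\mathcal U)>0$ and $\beta\in(0,1]$. There is a law $\pi$ on $\mathcal U$ under which the components are $\beta$-wrung, and such that $\pi\le P_U(\mathcal U)^{-c/\beta}P_U$.*

*Proof.* Fix $\delta\in(0,1/2]$. Among $[0,1]$-valued functions $f_k$ with positive means, maximize
$$
\frac{\big(\mathbb E[1_{\mathcal U}\prod_kf_k(U_k)]\big)^{1+\delta}}{\prod_k\mathbb Ef_k(U_k)} .
$$
The ratio is at most $(\mathbb E[1_{\mathcal U}\prod f_k])^\delta$, and it equals $P_U(\mathcal U)^{1+\delta}$ when all $f_k=1$. We may therefore restrict to the compact set where $\mathbb E[1_{\mathcal U}\prod f_k]\ge P_U(\mathcal U)^{1+1/\delta}$, on which the maximum is attained.

For a maximizer, let $\pi\propto1_{\mathcal U}\prod_kf_k\cdot P_U$ and $\nu_k\propto f_kP_{U_k}$. Then $\pi\le P_U(\mathcal U)^{-1-1/\delta}P_U$. Comparison with the functions $f_k\varphi_k$ gives
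$$
\Big(\mathbb E_\pi\prod_k\varphi_k\Big)^{1+\delta}\le\prod_k\mathbb E_{\nu_k}\varphi_k .
$$
Using $1-\varphi$ in one coordinate and $1$ in the others shows that
$$
\mathbb E_{\nu_k}\varphi\le1-(1-\mathbb E_\pi\varphi)^{1+\delta}\le(1+\delta)\mathbb E_\pi\varphi .
$$
With $p=\prod_k\mathbb E_\pi\varphi_k$, it follows that $\mathbb E_\pi\prod\varphi_k\le(1+\delta)^Kp^{1/(1+\delta)}\le p+c\delta\sqrt p$. Take $\delta$ to be a small constant multiple of $\beta$. ∎

Dependence of size $\beta$ between the inputs can raise $J$ by a constant times $\beta$. This is the source of the first term in (1). The next lemma, proved in Appendix A, says that the constant vanishes if the dependence only selects among nearly optimal input laws.

**Lemma 3.** *There is a bounded nondecreasing function $\omega\ge0$, with $\omega(0+)=0$ and depending only on $W$, for which the following holds. Let $\beta\in(0,1]$, let $\mu_1,\dots,\mu_K$ be $\beta$-wrung random distributions on $\mathcal X_1,\dots,\mathcal X_K$, and let $\mu=\mu_1\times\dots\times\mu_K$. Then, for all weights,*
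$$
J(\mathbb E\mu)\le C+\beta\,\omega\big(\beta+\mathbb E[C-J(\mu)]\big).
$$

### B. Decomposing a Codebook

In this subsection, $X\in\mathbb R^d$ is a random word of a single user, with letters $X_t$ and $d\le cn$.

**Lemma 4.** *The range of $X$ has a partition whose label has entropy at most $n^{1/4}$, and such that conditionally on each cell,*
$$
\mathbb P\big(\langle h,X-\mathbb EX\rangle\ge y\big)\le\exp(1-y^2n^{-3/4})\quad\text{for all }|h|=1,\ y>0.\tag{9}
$$

*Proof.* Choose the label $\Lambda$ to minimize $\mathbb E|X-\mathbb E[X|\Lambda]|^2+n^{3/4}H(\Lambda)$. The trivial partition has value at most $n$, which gives the entropy bound.

Now split a cell by the event in (9), of conditional probability $p$. Per unit mass of the cell, the first term drops by at least $py^2$, and the entropy grows by at most $p\log(e/p)$. Minimality gives $y^2\le n^{3/4}\log(e/p)$. ∎

**Lemma 5.** *Let $\Theta\ge3$, and let $A$ be a symmetric matrix with $\|A\|_F^2\le cn\log^2\Theta$. There is finite-valued side information $U$ such that, with $\mu=\mathbb E[X|U]$:*

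1. *$I(X;U)\le cn\Theta^{-1/4}\log\Theta$ and $\mathbb E|A(X-\mu)|^2\le cn\Theta$.*
2. *For every value $u$ and all functions $f_t$,*
$$\operatorname{Var}\Big(\sum_tf_t(X_t)\,\Big|\,u\Big)\le\Theta\sum_t\operatorname{Var}(f_t(X_t)\mid u).$$
3. *For any further side information $U'$,*
$$\mathbb E|A(\mathbb E[X|U,U']-\mu)|^2\le\Theta\, I(X;U'|U).$$

*Proof.* Choose $U$ to minimize
$$
\sum_tH(X_t|U)+\mathbb E|A(X-\mathbb E[X|U])|^2+\Theta\, I(X;U).
$$
This is the average, over the posterior laws, of a continuous function on a finite-dimensional simplex. By Carathéodory's theorem, a finite-valued $U$ attains the minimum.

Compare with the observation $\sqrt\rho\,AX+G$, where $G$ is standard Gaussian and $\rho=\Theta^{-1/2}$. Its mean square error is at most $d/\rho$. Let $\Gamma=\operatorname{Cov}X$, so that $\operatorname{tr}\Gamma\le n$. Since $\log(1+x)\le\sqrt x$, the mutual information of this observation is at most
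$$
\tfrac12\log\det(I+\rho A\Gamma A)\le\tfrac12\sqrt\rho\,\operatorname{tr}(A\Gamma A)^{1/2}\le\tfrac12\sqrt{\rho n}\,\|A\|_F .
$$
The minimum is therefore at most $cn\Theta^{3/4}\log\Theta$, which proves part 1.

Revealing $U'$ only on the event $U=u$ cannot lower the objective. Hence
$$
\sum_tI(X_t;U'|u)+\mathbb E\big[|A(\mathbb E[X|U,U']-\mu)|^2\,\big|\,u\big]\le\Theta\, I(X;U'|u).\tag{10}
$$
This proves part 3.

For part 2, work conditionally on $u$, and let $\varphi$ be the centered version of $\sum_t f_t(X_t)$. Let $U'=\pm1$ with probabilities $(1\pm s\varphi)/2$. The terms of order $s^2$ in (10) give $\sum_t\operatorname{Var}\mathbb E[\varphi|X_t]\le\Theta\operatorname{Var}\varphi$. Therefore
$$
\operatorname{Var}\varphi=\sum_t\operatorname{Cov}\big(f_t,\mathbb E[\varphi|X_t]\big)\le\Big(\sum_t\operatorname{Var}f_t\Big)^{1/2}(\Theta\operatorname{Var}\varphi)^{1/2}.\qquad∎
$$

### C. A Central Limit Theorem

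The next result is proved in Appendix B. It assumes no independence or mixing among the coordinates of $\xi$.

**Lemma 6.** *Fix $\tau>0$. For each $n$, let $\xi\in\mathbb R^d$ and $U$ be finite-valued, with $d=O(n)$. Let $G$ be an independent standard Gaussian vector. There is $s\in[\tau/2,\tau]$ such that, with $Y=s\xi+\sqrt s\,G$ and $\Sigma=\operatorname{Cov}(\xi|U,Y)$,*
$$
\mathbb E\operatorname{tr}\Sigma=O(n),\qquad\mathbb E\|\Sigma\|_F^2=O(n).\tag{11}
$$
*Moreover, let $b$ be any random vector independent of $(\xi,U,G)$ with*
$$
|b|=O(1),\qquad\mathbb E[bb^{\mathsf T}]\preceq I/n,\qquad\sup_{y\in\operatorname{supp}b}\mathbb E|\langle y,b\rangle|^3=o(1/n).\tag{12}
$$
*Then, for every real $\lambda$,*
$$
\mathbb E\left|\mathbb E\big[e^{\mathrm i\lambda\langle\xi-\mathbb E[\xi|U,Y],\,b\rangle}\,\big|\,U,Y,b\big]-e^{-\lambda^2b^{\mathsf T}\Sigma b/2}\right|\to0 .
$$

## IV. A Gaussian Converse Bound

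Fix $\epsilon<1/2$. Consider codes with error at most $\epsilon$, along any sequence of blocklengths, that satisfy
$$
L:=\sum_kw_k\log M_k\ge nC-O(\sqrt n).
$$
The weights may depend on $n$. We choose a small $\eta>0$ first, then a large $\Theta$, and finally let $n\to\infty$. Constants in $O(\cdot)$ may depend on $\eta$ and $\Theta$. Set
$$
\theta=\Theta^{-2},\qquad\tau=\Theta^{-3},\qquad\gamma=\Theta^{-1/8}.
$$

### A. Construction and Statement

*The subcode.* Apply Lemma 4 to each user. By Markov's inequality, the cells of probability below $e^{-n^{1/3}}$ have total probability at most $n^{-1/12}$. Some product of the remaining cells has error at most $\epsilon+o(1)$. Restrict the code to it, which lowers $L$ by at most $Kn^{1/3}$.

From now on all notation refers to this subcode. Its codewords are independent and satisfy (9). By Efron–Stein, for uniformly bounded functions $f_t$,
$$
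\operatorname{Var}\sum_tf_t(X_{(t)})=O(n^{7/4}).\tag{13}
$$

*The information densities.* Let $P_t$ be the law of $X_{(t)}$, and let $r_t=(1-\theta)r^{P_t}+\theta/|\mathcal Z|$. Then $\mathsf D(P_t,r_t)\le2\theta$ and $0\le g^{r_t}\le c\log\Theta$. Define
$$
\imath_j=\sum_ti_j^{r_t}(X_{(t)},Z_t),\qquad S_j=\mathbb E[\imath_j|X],\qquad\sigma_j^2=\frac1n\sum_tV_j(P_t,r_t).
$$
Let $\imath,S,\sigma$ be the $\alpha$-weighted sums of $\imath_j,S_j,\sigma_j$. By (13), $\imath$ is within $o(n)$ of $\mathbb ES$ with probability tending to one. Lemma 1 then gives $\mathbb ES\ge L-o(n)$. Together with (4), this yields
$$
\mathbb ES\le n(C+2\theta),\qquad\sum_t\big(C-J(P_t)\big)\le2\theta n+o(n).\tag{14}
$$

*The side information.* Regard $S=\sum_tg^{r_t}(X_{(t)})$ as a multilinear function of the $K$ indicator vectors. Let $\partial_kS$ be its gradient in the $k$th argument, which is a function of the other arguments. Define
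$$
A_k=\Big(I+\mathbb E\big[\partial_kS(X_{-k})\,\partial_kS(X_{-k})^{\mathsf T}\big]\Big)^{1/2}.\tag{15}
$$
Then $\|A_k\|_F^2\le cn\log^2\Theta$. Independently for each user, generate $U_k$ by Lemma 5 with $A=A_k$. Then generate $Y_k=s_kA_kX_k+\sqrt{s_k}\,G_k$ by Lemma 6 with $\xi=A_kX_k$. Write
$$
U=(U_k)_k,\qquad F=(U_k,Y_k)_k,\qquad\mu_k=\mathbb E[X_k|U_k],\qquad m_k=\mathbb E[X_k|U_k,Y_k].
$$
The codewords remain independent given $U$, and also given $F$. Hence $\mathbb E[S|U]=S(\mu)$ and $\mathbb E[S|F]=S(m)$. Let $\mu_{(t)}$ and $m_{(t)}$ be the product laws of $X_{(t)}$ given $U$ and given $F$. Finally, put
$$
T=\frac{S(X)-S(m)}{\sqrt n},\qquad v=\mathbb E[T^2|F],\qquad a=\frac{L-nC}{\sqrt n}-7\eta .
$$

**Proposition 7.** *For every $\eta\in(0,1/4)$, all sufficiently large $\Theta$, and all sufficiently large $n$,*
$$
\mathbb E\Big|\,\mathbb P(\mathcal S|F)-\mathbb P\big(\sqrt{\sigma^2+v}\,N\ge a-\eta\,\big|\,F\big)\Big|^+\le5\eta .
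$$

The proof occupies the rest of this section.

### B. Estimates on the Side Information

Condition on the inputs and then apply Efron–Stein with Lemma 5(2). For any functions $f_t$ and every $u$, this gives
$$
\operatorname{Var}\Big(\sum_tf_t(X_{(t)},Z_t)\,\Big|\,u\Big)\le c\Theta\sum_t\mathbb E[f_t^2\mid u].\tag{16}
$$
Next, $I(X_k;Y_k|U_k)\le\frac\tau2\,\mathbb E|A_k(X_k-\mu_k)|^2\le cn\Theta^{-2}$. By Lemma 5,
$$
I(X;F)\le cn\Theta^{-1/4}\log\Theta,\qquad\mathbb E|A_k(m_k-\mu_k)|^2\le cn/\Theta.\tag{17}
$$

By multilinearity, $S(m)-S(\mu)=\sum_k\langle m_k-\mu_k,\partial_kS(\mu_{<k},m_{>k})\rangle$. The two vectors in each term are independent. The second is a conditional expectation of $\partial_kS(X_{-k})$, so its second-moment matrix is $\preceq A_k^2$. Therefore
$$
\mathbb E\big(S(m)-S(\mu)\big)^2\le cn/\Theta.\tag{18}
$$
By (13), (14) and Jensen's inequality,
$$
\mathbb P\big(\max\{S(\mu),S(m)\}>n(C+3\theta)\big)\to0.\tag{19}
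$$

Finally, apply Lemma 1 with $y=\gamma n/4$ and the $U$-dependent references induced by the laws $\mu_{(t)}$. Given $U$, the corresponding weighted information density has mean $\sum_tJ(\mu_{(t)})$. Its conditional variance is $O(n)$, by (5) and (16). Chebyshev's inequality and (17) give
$$
\mathbb P\Big(\mathcal S,\ \sum_t\big(C-J(\mu_{(t)})\big)>\gamma n\Big)\le c\Theta^{-1/8}\log\Theta+o(1).\tag{20}
$$

### C. The Interaction Is Gaussian

We show that $\mathbb Ev=O(1)$ and that, for every real $\lambda$,
$$
\mathbb E\big|\mathbb E[e^{\mathrm i\lambda T}|F]-e^{-\lambda^2v/2}\big|\to0.\tag{21}
$$

Let $\bar B_k=\mathbb E\,\partial_kS(X_{-k})$ and $B_k=\partial_kS(m_{<k},X_{>k})-\bar B_k$. The vector $B_k$ is centered and independent of all of user $k$'s variables. By Jensen's inequality,
$$
\bar B_k\bar B_k^{\mathsf T}+\mathbb E[B_kB_k^{\mathsf T}]\preceq A_k^2 .
$$
Multilinearity gives $\sqrt n\,T=\sum_k\langle X_k-m_k,\bar B_k+B_k\rangle$. Estimating $X_k$ by $A_k^{-1}Y_k/s_k$ shows that
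$$
\mathbb E\langle X_k-m_k,\bar B_k\rangle^2\le|A_k^{-1}\bar B_k|^2/s_k\le1/s_k .
$$
Up to an error tending to zero in $L^2$, we therefore have $T=\sum_kT_k$, where $T_k=\langle X_k-m_k,B_k\rangle/\sqrt n$.

*Each term is Gaussian.* We check (12) for $b=A_k^{-1}B_k/\sqrt n$. The first two conditions are immediate.

For $y$ in the support of $b$, we have $\langle y,b\rangle=\langle h,B_k\rangle/n$ with $|h|=O(\sqrt n)$. The variable $\langle h,B_k\rangle$ is a conditional expectation of $\langle h,\partial_kS(X_{-k})-\bar B_k\rangle$. Replacing one codeword at a time by its mean writes the latter as $\sum_{l\ne k}\langle h_l,X_l-\mathbb EX_l\rangle$. Here $h_l$ is independent of $X_l$ and $|h_l|=O(\sqrt n)$. By (9), the $L^{32}$ norm of $\langle y,b\rangle$ is $O(n^{-1/8})$. Hence, uniformly in $y$,
$$
\mathbb E|\langle y,b\rangle|^3\le n^{-1/16}\,\mathbb E\langle y,b\rangle^2+O(1)\,\mathbb P\big(|\langle y,b\rangle|>n^{-1/16}\big)=O(n^{-17/16}).
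$$

Let $\Gamma_k=\operatorname{Cov}(X_k|F)$ and $v_k=B_k^{\mathsf T}\Gamma_kB_k/n$. By (11), $\mathbb Ev_k=O(1)$. Lemma 6 now gives
$$
\mathbb E\big|\mathbb E[e^{\mathrm i\lambda T_k}|F,X_{>k}]-e^{-\lambda^2v_k/2}\big|\to0.\tag{22}
$$

*The variances are determined by $F$.* Fix $l>k$. We can write $B_k=\Phi X_l-\bar B_k$. The matrix $\Phi$ has operator norm $O(1)$ and depends only on $m_{<k}$ and the codewords $X_{l'}$ with $l'>k$, $l'\ne l$. Substituting $A_l^{-1}Y_l/s_l$ for $X_l$ produces
$$
\hat B=B_k+\Phi'G_l,\qquad\Phi'=\Phi A_l^{-1}/\sqrt{s_l}.
$$
The vector $G_l$ is independent of $(B_k,\Phi',\Gamma_k)$. Thus $\hat B^{\mathsf T}\Gamma_k\hat B-\operatorname{tr}(\Phi'^{\mathsf T}\Gamma_k\Phi')$ is a function of $(F,X_{-l})$ that estimates $nv_k$ with mean square error
$$
4\,\mathbb E|\Phi'^{\mathsf T}\Gamma_kB_k|^2+2\,\mathbb E\|\Phi'^{\mathsf T}\Gamma_k\Phi'\|_F^2\le O(1)\,\mathbb E\|A_k\Gamma_kA_k\|_F^2=O(n).
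$$
We used the independence of $B_k$ and $\Gamma_k$, the bounds $\mathbb E[B_kB_k^{\mathsf T}]\preceq A_k^2$ and $A_k\succeq I$, and (11). Efron–Stein, applied given $F$, yields $\mathbb E\operatorname{Var}(v_k|F)=O(1/n)$.

We may therefore replace $v_k$ in (22) by $\mathbb E[v_k|F]$. Since $T_k$ is a function of $(F,X_{\ge k})$, we can integrate out $X_1,X_2,\dots,X_K$ in turn. This proves (21) with $\sum_k\mathbb E[v_k|F]$ in place of $v$. The $T_k$ are orthogonal given $F$, so this sum differs from $v$ by $o(1)$ in $L^1$. This proves (21) and $\mathbb Ev=O(1)$.

### D. Wringing the Side Information

Let $p(X)=\mathbb P(\mathcal S|X)$ and $\rho(T)=\mathbb P(T+\sigma N\ge a\mid T)$. We claim that, for large $\Theta$ and then large $n$,
$$
\mathbb P\big(p(X)>\rho(T)+2\eta\big)\le2\eta.\tag{23}
$$
The claim implies $\mathbb E|\mathbb P(\mathcal S|F)-\mathbb E[\rho(T)|F]|^+\le4\eta$. By (21) and the tightness of $v$, the Lévy distance between the law of $T+\sigma N$ given $F$ and $\mathcal N(0,\sigma^2+v)$ tends to zero in probability. Proposition 7 follows.

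It remains to prove (23). Suppose that it fails for infinitely many $n$.

*Step 1: a good set of values of $U$.* Let $\mathcal G$ be the event that

- $p(X)>\rho(T)+2\eta$;
- $|S(m)-S(\mu)|\le\eta\sqrt n$; and
- $|\operatorname{Var}(\imath_j|X)/n-\sigma_j^2|\le n^{-1/16}$ for all $j$.

By (13) and (18), $\mathbb P(\mathcal G)\ge3\eta/2$.

On $\mathcal G$, put $q=\mathsf Q^{-1}(\rho(T)+\eta)$. Then $|q|\le \mathsf Q^{-1}(\eta)$. Also $T+\sigma q<a$, since otherwise $\rho(T)\ge\mathsf Q(q)$.

Given $(X,F)$, the variable $\imath_j-S_j$ is a sum of independent, bounded, centered terms. By the central limit theorem, it exceeds $(\sigma_jq+\eta)\sqrt n$ with probability at most $\mathsf Q(q)+o(1)$. This holds uniformly on $\mathcal G$, including when $\sigma_j$ is zero or tends to zero. Thus, on $\mathcal G$ and for each $j$,
$$
\mathbb P\big(\mathcal S,\ \imath_j\le S_j+(\sigma_jq+\eta)\sqrt n\ \big|\ X,F\big)\ge\eta/2.\tag{24}
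$$

Let $\mathcal U$ be the set of $u$ for which
$$
\mathbb P(\mathcal G|u)\ge\eta/2,\qquad S(\mu)\le n(C+3\theta),\qquad\sum_t\big(C-J(\mu_{(t)})\big)\le\gamma n.\tag{25}
$$
The first condition has probability at least $\eta$, and it implies $\mathbb P(\mathcal S|u)\ge\eta^2$. By (19) and (20), $P_U(\mathcal U)\ge\eta/2$ for large $\Theta$.

*Step 2: wringing.* Apply Lemma 2 with $\beta=\beta_0/\sqrt n$. Choose $\beta_0$, depending only on $\eta$ and the channel, so that $\pi\le e^{\eta\sqrt n}P_U$.

Let $\bar P_t=\mathbb E_\pi\mu_{(t)}$. By (25), $\mathbb E_\pi[C-J(\mu_{(t)})]$ exceeds $\sqrt\gamma$ for at most $\sqrt\gamma\,n$ values of $t$. Lemma 3 therefore gives
$$
\sum_tJ(\bar P_t)\le nC+\beta_0\sqrt n\,\big(\omega(2\sqrt\gamma)+\sqrt\gamma\,\sup\omega\big)\le nC+\eta\sqrt n\tag{26}
$$
for large $\Theta$. The point is that $\beta_0$ does not depend on $\Theta$.

Define $\bar\imath_j$ and $\bar\imath$ as $\imath_j$ and $\imath$ were defined, but with the references $r^{\bar P_t}$. For $u$ in the support of $\pi$, the mean $\mathbb E[\bar\imath|u]$ is finite and nonnegative. Moreover,
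$$
\mathbb E_\pi\mathbb E[\bar\imath|U]=\sum_tJ(\bar P_t).\tag{27}
$$

Let $\mathcal B$ be the event that $\mathcal S$ occurs and $\bar\imath_j\le\log M_{[j]}-2\eta\sqrt n$ for some $j$. Lemma 1 gives $\mathbb P(\mathcal B)\le Ke^{-2\eta\sqrt n}$. Call $u\in\operatorname{supp}\pi$ *ordinary* if $\mathbb P(\mathcal B|u)\le\eta^2/16$. The other values have $\pi$-probability $O(e^{-\eta\sqrt n})$.

*Step 3: the two references are close.* For ordinary $u$, we have $\bar\imath\ge L-2\eta\sqrt n$ with conditional probability at least $\eta^2/2$. By Chebyshev's inequality,
$$
\mathbb E[\bar\imath|u]\ge nC-O(\sqrt n)-\tfrac2\eta\sqrt{\operatorname{Var}(\bar\imath|u)} .
$$
By (5) and (16), $\mathbb E_\pi\operatorname{Var}(\bar\imath|U)=O(n)$. Averaging over $\pi$ gives $\sum_tJ(\bar P_t)\ge nC-O(\sqrt n)$. Then (4) and (25) give
$$
\sum_t\mathsf D(\bar P_t,r_t)=\mathbb E_\pi S(\mu)-\sum_tJ(\bar P_t)\le4\theta n
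$$
for large $n$.

Let $\Lambda_j=\bar\imath_j-\imath_j$ and $d_j(u)^2=\operatorname{Var}(\Lambda_j|u)$. The likelihood ratio of $r^{\bar P_t}$ to $r_t$ is at most $|\mathcal Z|/\theta$. For $0\le y\le|\mathcal Z|/\theta$,
$$
y\log^2y\le c\,(\log\Theta)\,(y\log y-y+1).
$$
So the second moment of each summand of $\Lambda_j$, averaged over $\pi$, is at most $c\log\Theta$ times the corresponding divergence. By (16),
$$
\mathbb E_\pi\sum_j\alpha_jd_j(U)^2\le c\,\Theta(\log\Theta)\,\theta n=cn\Theta^{-1}\log\Theta.\tag{28}
$$

*Step 4: the contradiction.* Fix an ordinary $u$, and let $\kappa=4\sqrt K/\eta$. Let $\mathcal B'$ be the union of $\mathcal B$ and the events $|\Lambda_j-\mathbb E[\Lambda_j|u]|>\kappa d_j(u)$. Then $\mathbb P(\mathcal B'|u)\le\eta^2/8$. Since $\mathbb P(\mathcal G|u)\ge\eta/2$, there is a value of $(X,F)$ in $\mathcal G$, with $U=u$, at which $\mathbb P(\mathcal B'|X,F)<\eta/2$.

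At this value, and for each $j$, the event in (24) contains an outcome outside $\mathcal B'$. That outcome shows that
$$
\log M_{[j]}-2\eta\sqrt n\le S_j+(\sigma_jq+\eta)\sqrt n+\mathbb E[\Lambda_j|u]+\kappa d_j(u).
$$
Take the $\alpha$-weighted sum. On $\mathcal G$ we have $S\le S(\mu)+(T+\eta)\sqrt n$ and $T+\sigma q<a$. Therefore
$$
L\le\mathbb E[\bar\imath|u]+(a+4\eta)\sqrt n+\kappa\sum_j\alpha_jd_j(u).
$$
By the definition of $a$, this says that
$$
\mathbb E[\bar\imath|u]+\kappa\sum_j\alpha_jd_j(u)\ge nC+3\eta\sqrt n .
$$

Average over $\pi$. The non-ordinary values cost only $o(1)$, because the left side is nonnegative. By (26), (27) and (28), the average of the left side is at most $nC+2\eta\sqrt n$ when $\Theta$ is large. This contradiction proves (23), and with it Proposition 7. ∎

## V. Asymptotic Results

We state the results first and prove them afterwards.

**Theorem 8.** *For every finite MAC, every weight vector $w$ and every $\epsilon\in(0,1/2)$,*
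$$
R^\star_w(n,\epsilon)\le C_w-\sqrt{\frac{V_w}{n}}\,\mathsf Q^{-1}(\epsilon)+o\!\left(\frac1{\sqrt n}\right).
$$
*Moreover, $\mathcal R(n,\epsilon)\subseteq\mathcal C+o(1/\sqrt n)$.*

If $W$ is positive and $C_w>0$, then $V_w>0$. Indeed, when $W_x$ has full support, zero conditional variance forces $W_x=r^P_j(\cdot|x_{>j})$. For all such channels, capacity is thus approached strictly from below at every $\epsilon<1/2$. The conclusion of [9, Cor. 10] was limited to sufficiently small $\epsilon$.

For the sum rate, where $w=\mathbf 1$ and $J(P)=I(X;Z)$, the Gaussian interaction can be retained. Let $P$ be a law on length-$\ell$ input words under which the users are independent. Let $P_t$ be its marginal at time $t$, and let $r_1,\dots,r_\ell$ be distributions on $\mathcal Z$. Define
$$
\imath_P=\log\frac{W^\ell(Z^\ell|X)}{P_{Z^\ell}(Z^\ell)},\qquad\imath_r=\sum_{t=1}^\ell\log\frac{W(Z_t|X_{(t)})}{r_t(Z_t)}.
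$$
Call $(P,r)$ *$\delta$-optimal* if
$$
\sum_t\big[C-J(P_t)+\mathsf D(P_t,r_t)\big]\le\delta\ell,\qquad\mathbb P\big(\imath_P\ge\ell(C-\delta)\big)\ge\tfrac12 .
$$
These conditions concern first-order performance only. Put
$$
V_{\rm asy}=\lim_{\delta\downarrow0}\,\liminf_{\ell\to\infty}\ \inf_{(P,r)\ \delta\text{-optimal}}\frac{\operatorname{Var}\imath_r}{\ell},
\qquad
V_{\rm ex}=\inf_{\ell\ge1}\ \inf_{P:\ \mathbb E\imath_P=\ell C}\frac{\operatorname{Var}\imath_P}{\ell}.
$$

Call the MAC *nondegenerate* if some optimal input $P^\circ$ has $I(X_A;X_{A^c}|Z)>0$ for every nonempty proper set $A$ of users. For two users, this is the condition used for achievability in [11].

**Theorem 9.** *For every finite MAC, $V_{\mathbf 1}\le V_{\rm asy}\le V_{\rm ex}$. For every $\epsilon\in(0,1/2)$,*
$$
R^\star_{\mathbf 1}(n,\epsilon)\le C-\sqrt{\frac{V_{\rm asy}}n}\,\mathsf Q^{-1}(\epsilon)+o\!\left(\frac1{\sqrt n}\right).\tag{29}
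$$
*If the MAC is nondegenerate, then also*
$$
R^\star_{\mathbf 1}(n,\epsilon)\ge C-\sqrt{\frac{V_{\rm ex}}n}\,\mathsf Q^{-1}(\epsilon)-o\!\left(\frac1{\sqrt n}\right).\tag{30}
$$

For every nondegenerate MAC, the second-order coefficient therefore tends to zero as $\epsilon\uparrow1/2$. For $\epsilon>1/2$, random coding exceeds $C$ by order $1/\sqrt n$ whenever the information density of $P^\circ$ has positive variance. So the threshold $1/2$ in the last claim of Theorem 8 cannot be raised.

### A. Proof of Theorem 8

It suffices to consider codes as in Sec. IV. Take $\eta$ with $\epsilon+6\eta<1/2$. Proposition 7 gives
$$
1-\epsilon-6\eta\le\mathbb P\big(\sqrt{\sigma^2+v}\,N\ge a-\eta\big)
$$
for large $n$. The left side exceeds $1/2$, so $a-\eta\le0$. The right side is then at most $\mathbb P(\sigma N\ge a-\eta)$. Hence
$$
\frac{L-nC}{\sqrt n}\le8\eta-\sigma\,\mathsf Q^{-1}(\epsilon+6\eta).\tag{31}
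$$

The weights were allowed to vary with $n$, and $\sigma\ge0$. So $\sup_w(R_w^\star(n,\epsilon)-C_w)\le o(1/\sqrt n)$. Since $\mathcal C$ is closed, convex and downward closed in the nonnegative orthant, the statement about regions follows.

Now fix $w$. For any sequence of product laws $P$ and references $r$ with $C-J(P)+\mathsf D(P,r)\to0$, we claim that
$$
\liminf\sum_j\alpha_j\sqrt{V_j(P,r)}\ge\sqrt{V_w}.\tag{32}
$$
Along a subsequence, $P$ tends to an optimal $P^*$. The reference $r$ tends to $r^{P^*}$ at all conditioning letters of positive $P^*$-probability. The terms of $V_j(P,r)$ with $P^*(x)>0$ converge, and the other terms are nonnegative. This proves (32).

By concavity of the square root, $\sigma\ge\frac1n\sum_t\sum_j\alpha_j\sqrt{V_j(P_t,r_t)}$. By (14), the average over $t$ of $C-J(P_t)+\mathsf D(P_t,r_t)$ is at most $4\theta+o(1)$. Markov's inequality and (32) show that $\liminf_n\sigma\ge\sqrt{V_w}-\eta$ for large $\Theta$. Insert this in (31) and let $\eta\to0$. ∎

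### B. Proof of Theorem 9

*Ordering of the variances.* We have $\operatorname{Var}\imath_r\ge\sum_tV_K(P_t,r_t)$. So (32) and Markov's inequality give $V_{\mathbf 1}\le V_{\rm asy}$.

If $\mathbb E\imath_P=\ell C$, then each $P_t$ is optimal and the outputs are independent. Hence $\imath_P=\imath_r$ for $r_t=P_tW$. Independent repetitions of $P$, padded with optimal letters, are $\delta$-optimal at all large lengths. Thus $V_{\rm asy}\le V_{\rm ex}$.

*Converse.* Fix $\delta>0$. Let $\zeta=\eta^{1/3}$ satisfy $\epsilon+2\zeta<1/2$ and $\zeta<1/10$. The event $\mathbb P(\mathcal S|F)\ge1-\epsilon-\zeta$ has probability at least $\zeta-o(1)$. The difference in Proposition 7 exceeds $\zeta$ with probability at most $5\zeta^2$. So, with probability at least $\zeta/2$ for large $n$,
$$
\mathbb P(\mathcal S|F)\ge1-\epsilon-\zeta\qquad\text{and}\qquad a-\eta\le-\sqrt{\sigma^2+v}\ \mathsf Q^{-1}(\epsilon+2\zeta).\tag{33}
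$$

Let $P'$ be the law of $X$ given $F$, under which the users are independent. For large $\Theta$ and $n$, each of the following holds on the event (33), except on a set of probability below $\zeta/10$.

1. $\sum_t[C-J(m_{(t)})+\mathsf D(m_{(t)},r_t)]\le\delta n$. By (4), this sum equals $2\sum_t(C-J(m_{(t)}))+S(m)-nC$. Apply (19) and (20), and use (17) with the uniform continuity of $J$ to pass from $\mu$ to $m$.
2. $\mathbb P(\mathcal S,\ \imath_{P'}<n(C-\delta)\mid F)\le\zeta$. This follows from (17) and Lemma 1, with the output law given $F$ as the reference.
3. $|\operatorname{Var}(\imath|F)/n-\sigma^2-v|\le\eta$. This follows from the law of total variance, and from (13) applied to $\operatorname{Var}(\imath|X)$.

Choose a value of $F$ satisfying (33) and all three properties. Then $(P',r)$ is $\delta$-optimal, and its normalized variance is at most $\sigma^2+v+\eta$. Insert this in (33). Letting $n\to\infty$, then $\eta\to0$, and then $\delta\to0$ proves (29).

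*Achievability.* This is standard random coding. Fix $\kappa\in(0,1)$ and $P$ with $\mathbb E\imath_P=\ell C$. Draw codewords using independent blocks from $P$ on a fraction $1-\kappa$ of the channel uses, and using $P^\circ$ on the rest. Threshold decoding, analyzed by the union bound as in [7], has error at most
$$
\sum_{A\ne\emptyset}\mathbb P\Big(\imath_A\le\sum_{k\in A}\log M_k+\log n\Big)+\frac{2^K}n .
$$
Here $\imath_A$ is the information density of the users in $A$ given the other users.

Let $R^\circ$ be the average of the $K!$ successive-decoding corner points of $P^\circ$. By nondegeneracy, it has positive entries and satisfies every proper-subset constraint strictly. Let $R$ be a corner point of $P$, normalized per letter. Both vectors sum to $C$.

Choose $\log M_k=n((1-\kappa)R_k+\kappa R^\circ_k)+O(\sqrt n)$. The terms with proper $A$ vanish by the law of large numbers. The central limit theorem applies to the remaining term, whose variance per letter is $(1-\kappa)\operatorname{Var}(\imath_P)/\ell+O(\kappa)$. Let $\kappa\to0$ and optimize over $P$ to obtain (30). ∎

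## VI. Example: The Random-Selection Channel

Let $W_0$ be a symmetric channel with inputs $\pm1$, capacity $C_0>0$ and dispersion $V_0$. Consider the two-user MAC that sends the symbol of a randomly chosen user through $W_0$:
$$
W(z|x_1,x_2)=\tfrac12W_0(z|x_1)+\tfrac12W_0(z|x_2).
$$
This channel is not a generalized adder channel, and it violates the rank condition of [11]. Positive correlation between the inputs raises $I(X;Z)$ to first order, so the wringing term in (1) is nonzero.

**Corollary 10.** *For this channel and every $\epsilon\in(0,1/2)$,*
$$
R^\star_{\mathbf 1}(n,\epsilon)=\frac{C_0}2-\sqrt{\frac{V_0}{2n}}\,\mathsf Q^{-1}(\epsilon)+o\!\left(\frac1{\sqrt n}\right).
$$

*Proof.* Write $W_0(z|x)=r(z)(1+x\varphi(z))$, where $|\varphi|\le1$ and $\varphi$ is symmetrically distributed under $r$. Let
$$
\psi(s)=D\big(r(1+s\varphi)\,\|\,r\big)=\sum_{i\ge1}\frac{s^{2i}\,\mathbb E_r\varphi^{2i}}{2i(2i-1)}.
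$$
Then $C_0=\psi(1)\le(\log2)\,\mathbb E_r\varphi^2$ and $\psi(s)\ge s^2\,\mathbb E_r\varphi^2/2$. For independent inputs with means $s_1,s_2$, put $s=(s_1+s_2)/2$. We obtain
$$
I(X;Z)=C_0\frac{1+s_1s_2}2-\psi(s)\le\frac{C_0}2-\frac{1-\log2}2\,s^2\,\mathbb E_r\varphi^2-\frac{C_0}8(s_1-s_2)^2 .
$$
So uniform inputs are the unique optimum, and $C=C_0/2$. Unequal inputs give output law $r$, and equal inputs give a row of $W_0$. Hence $V_{\mathbf 1}=V_0/2$.

The posterior of $(X_1,X_2)$ given $z$ is proportional to $\begin{pmatrix}1+\varphi(z)&1\\1&1-\varphi(z)\end{pmatrix}$. This has rank two when $\varphi(z)\ne0$, so the MAC is nondegenerate.

Over two channel uses, let the users send $(A,A)$ and $(B,-B)$, where $A,B$ are independent uniform signs. The inputs agree in exactly one use, and in that use $A$ passes through $W_0$. The other output has law $r$. Whichever use is the agreeing one, the two outputs have law $r\times r$. The information density therefore has mean $C_0=2C$ and variance $V_0$. So $V_{\rm ex}\le V_0/2$, and Theorem 9 completes the proof. ∎

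The constant-composition bound of [8] has the strictly larger variance $V_0/2+C_0^2/4$ on this channel. That dependence within pairs of channel uses can beat [8] was shown in [11]; the new point here is the matching converse. In particular, the variance in Theorem 8 cannot in general be replaced by the constant-composition variance.

## VII. Conclusion

For finite MACs with any number of users and $\epsilon<1/2$, the wringing term in the second-order converse can be removed. Any advantage that dependence within the codewords brings to the sum rate is limited by how much it reduces a variance.

The main remaining question is whether $V_{\rm asy}=V_{\rm ex}$ for every channel. A positive answer would give the exact sum-rate dispersion of every nondegenerate MAC. It would follow if asymptotically optimal inputs could be corrected to exactly optimal ones without increasing their variance.

Our results do not cover $\epsilon\ge1/2$, where a large interaction variance is helpful and must be bounded from above. They also leave open cost constraints, continuous alphabets, and the joint Gaussian law that governs unequal weights in [11].

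## Appendix A: Proof of Lemma 3

Let $P=\mathbb E\mu$, let $\tilde P=\mathbb E\mu_1\times\dots\times\mathbb E\mu_K$, and let $g=g^{r^{\tilde P}}$. The law $P$ is supported within the support of $\tilde P$, and on that support $0\le g(x)\le\log(1/\tilde P(x))$. By (4), $J(P)\le\mathbb E_Pg$ and $\mathbb E_{\tilde P}g=J(\tilde P)\le C$. Thus
$$
J(P)-C\le\sum_{x:\tilde P(x)>0}\big(P(x)-\tilde P(x)\big)g(x).\tag{34}
$$
By (7), each term is at most $\beta\sqrt{\tilde P(x)}\log(1/\tilde P(x))$. So $|J(P)-C|^+/\beta$ is bounded.

Define $\omega(y)$ as the supremum of this ratio over all instances, with any weights, in which $\beta+\mathbb E[C-J(\mu)]\le y$. It remains to show that the right side of (34) is at most $o(\beta)$ along any sequence of instances with $\beta\to0$ and $\mathbb E[C-J(\mu)]\to0$.

Pass to a subsequence along which the weights converge and $(\mu_1,\dots,\mu_K)$ converges in law to $(\mu_1^*,\dots,\mu_K^*)$. By (8), the $\mu_k^*$ are independent. By continuity, $J(\mu^*)=C$ almost surely. Also $\tilde P\to P^*=\mathbb E\mu^*$. On the support of $P^*$, the function $g$ converges to $g^*=g^{r^{P^*}}$. Set $g^*=0$ elsewhere, and extend $g^*$ multilinearly in the $K$ arguments.

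The terms of (34) with $P^*(x)=0$ are at most $o(\beta)$, by the bound following (34). For the other terms, $|P(x)-\tilde P(x)|\le c\beta$ by (8), so replacing $g$ by $g^*$ costs $o(\beta)$. It therefore suffices to prove
$$
\mathbb E\,g^*(\mu_1,\dots,\mu_K)-g^*(\mathbb E\mu_1,\dots,\mathbb E\mu_K)=o(\beta).\tag{35}
$$

Almost surely, $\mu^*$ is supported within the support of $P^*$. So (4) gives $g^*(\mu^*)\ge J(\mu^*)=C$. On the other hand, $\mathbb E g^*(\mu^*)=J(P^*)\le C$. Hence $g^*(\mu^*)=C$ almost surely. Let $H_k$ be the affine hull of the support of the law of $\mu_k^*$. By independence, continuity and multilinearity, $g^*=C$ on $H_1\times\dots\times H_K$.

Write $\mu_k=\mu'_k+e_k$, where $\mu_k'$ is the orthogonal projection of $\mu_k$ onto $H_k$. Both parts are bounded, and $\mathbb E|e_k|\to0$. Expanding $g^*(\mu_1,\dots,\mu_K)$ gives the constant $C$ plus a bounded number of products of bounded functions of the separate $\mu_k$. Each product has a coordinate of some $e_k$ as a factor. By (8), each contributes $O(\beta)(\mathbb E|e_k|)^{1/2}=o(\beta)$ to the left side of (35). ∎

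## Appendix B: Proof of Lemma 6

Let $\operatorname{mmse}(s)=\mathbb E\operatorname{tr}\Sigma$. The estimator $Y/s$ shows that $\operatorname{mmse}(s)\le d/s$. We use the standard identity $\operatorname{mmse}'(s)=-\mathbb E\|\Sigma\|_F^2$ for the Gaussian channel [13], [17], applied conditionally on $U$. It shows that some $s\in[\tau/2,\tau]$ has $\mathbb E\|\Sigma\|_F^2\le4d/\tau^2$. This proves (11).

For $y\in\mathbb R^d$, let
$$
\phi_U(y)=\log\mathbb E\big[e^{\langle y,\xi\rangle-s|\xi|^2/2}\,\big|\,U\big].
$$
Then $\nabla\phi_U(Y)=\mathbb E[\xi|U,Y]$ and $\nabla^2\phi_U(Y)=\Sigma$. For fixed $(\xi,U)$, define the vector-valued function
$$
\chi(g)=\nabla\phi_U(s\xi+\sqrt s\,g)-\xi .
$$
By (11), $\mathbb E|\chi(G)|^2=O(n)$ and $\mathbb E\|\nabla\chi(G)\|_F^2=O(n)$. Let $\chi_h$ be the projection of $\chi$ onto the Hermite polynomials of degree at most $h$. Orthogonality of the Hermite expansion gives
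$$
\mathbb E|\chi-\chi_h|^2\le\frac{\mathbb E\|\nabla\chi\|_F^2}{h}=O(n/h),\qquad\mathbb E\|\nabla^j\chi_h\|_F^2\le h^j\,\mathbb E|\chi|^2.\tag{36}
$$

For $|x|\le1$, put
$$
f(x)=\langle\chi(G+xb/\sqrt s),b\rangle=\langle\nabla\phi_U(Y+xb)-\xi,\,b\rangle,
$$
and define $f_h$ in the same way from $\chi_h$. We show that $f$ is nearly affine.

*High degrees.* By (12) and (36), $\mathbb E(f(0)-f_h(0))^2=O(1/h)$ and $\mathbb Ef(0)^2=O(1)$. For any function $\varphi$ and vector $y$, a change of measure and Cauchy–Schwarz give
$$
\mathbb E|\varphi(G+y)|\le e^{|y|^2/2}\big(\mathbb E\varphi(G)^2\big)^{1/2}.
$$
Apply this conditionally on $(\xi,U,b)$, using $|b|^2/s=O(1)$. Uniformly in $|x|\le1$,
$$
\mathbb E|f(x)-f_h(x)|=O(h^{-1/2}),\qquad\mathbb E|f(x)|=O(1),\tag{37}
$$
with constants independent of $h$.

*Low degrees.* The function $f_h$ is a polynomial in $x$ of degree at most $h$. Its coefficient of $x^j$ is
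$$
\frac{s^{-j/2}}{j!}\,\big\langle\nabla^j\chi_h(G),\,b^{\otimes(j+1)}\big\rangle .
$$
The matrix $\mathbb E[b^{\otimes p}(b^{\otimes p})^{\mathsf T}]$ has the same nonzero spectrum as the integral operator with kernel $\langle y,y'\rangle^p$ on $L^2$ of the law of $b$. By Schur's test, its norm is at most $\sup_y\mathbb E|\langle y,b\rangle|^p$. By (12), this is $o(1/n)$ for every fixed $p\ge3$. Since $b$ is independent of $\nabla^j\chi_h(G)$, (36) shows that each coefficient with $j\ge2$ tends to zero in $L^2$.

*Conclusion.* Let $v_0=f(1)-f(0)$. This is a nonnegative function of $(U,Y,b)$, and $\mathbb Ev_0=O(1)$. Letting $n\to\infty$ and then $h\to\infty$ gives
$$
\sup_{|x|\le1}\mathbb E|f(x)-f(0)-xv_0|\to0 .
$$
Given $(U,Y,b)$, the cumulant generating function of $\langle\xi-\mathbb E[\xi|U,Y],b\rangle$ is
$$
\psi(x)=\phi_U(Y+xb)-\phi_U(Y)-x\langle\nabla\phi_U(Y),b\rangle=\int_0^x\big(f(y)-f(0)\big)\,dy .
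$$
Hence $\mathbb E\sup_{|x|\le1}|\psi(x)-v_0x^2/2|\to0$.

Convergence of moment generating functions on an interval around zero implies convergence in law and of all moments. A subsequence argument on bounded ranges of $v_0$ therefore gives two conclusions in probability. The conditional characteristic function at $\lambda$ differs from $e^{-\lambda^2v_0/2}$ by $o(1)$, and the conditional variance $b^{\mathsf T}\Sigma b$ differs from $v_0$ by $o(1)$. Bounded convergence completes the proof. ∎
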